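\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\diam}{diam}

\title{The K\H{o}nig Hypergraph Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $r$-subsets of an $n$-set are offered in random order, and each is accepted if the resulting hypergraph still has equal matching and cover numbers. Kam\v{c}ev, Krivelevich, Morrison and Sudakov analysed this process for graphs. They predicted that for $r\ge3$ and $r\mid n$ it ends with a perfect matching and with nearly all the edges that meet some set of $n/r$ vertices. We prove this, with only $O(n)$ edges missing. We also determine the sharp threshold: for every $r\ge 3$, with high probability the perfect matching appears after
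\[
\Big(\frac{2r-1}{2r^2}\Big(\frac r{r-1}\Big)^{r-1}+o(1)\Big)n\log n
\]
offers. In place of alternating paths, we use a lemma on rearranging matchings in a sparse random hypergraph, which holds for all large matchings at once.
\end{abstract}

\maketitle

\section{Introduction}

In the random graph process of Erd\H{o}s and R\'enyi \cite{ER}, the edges of $K_n$ arrive in random order and all of them are kept. A \emph{constrained} process keeps an edge only if a prescribed property survives. Such processes go back to Ruci\'nski and Wormald \cite{RW} and to Erd\H{o}s, Suen and Winkler \cite{ESW}. For local constraints, such as forbidding a fixed subgraph, there is now a substantial theory with applications to Ramsey and Tur\'an numbers \cite{Boh,BK}. Global constraints have been treated one at a time. Examples are planarity \cite{GSST}, satisfiability \cite{KSV} and bounded matching number \cite{KKLS}.

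The constraint studied here is equality in the duality between packing and covering. For an $r$-uniform hypergraph $G$, let $\nu(G)$ be the largest size of a matching. Let $\tau(G)$ be the smallest size of a \emph{cover}, that is, of a vertex set meeting every edge. Covers of this size are \emph{optimal}. Always $\nu(G)\le\tau(G)$, and $G$ is \emph{K\H{o}nig} if equality holds.

Let $V$ be a set of $n$ vertices, where $r\mid n$. Put $N=\binom nr$, and let $e_1,\dots,e_N$ be a uniformly random ordering of the $r$-subsets of $V$. The \emph{K\H{o}nig process} starts with the empty hypergraph $G_0$. If $G_m+e_{m+1}$ is K\H{o}nig, then $e_{m+1}$ is \emph{accepted} and $G_{m+1}=G_m+e_{m+1}$. Otherwise $e_{m+1}$ is \emph{rejected} and $G_{m+1}=G_m$.

The case $r=2$ was suggested in \cite{KKLS} and analysed by Kam\v{c}ev, Krivelevich, Morrison and Sudakov \cite{KKMS}. They proved that $G_N$ has a perfect matching, and that whp\footnote{\emph{With high probability}: with probability tending to $1$ as $n\to\infty$.} it lacks only $O(n)$ of the pairs meeting its unique optimal cover. They placed the appearance of the perfect matching between $(\frac12+\frac1{70})n\log n$ and $(1+o(1))n\log n$, and suggested on heuristic grounds that the right constant is $\frac34$. For $r\ge3$ they predicted that the final hypergraph has $\nu=\tau=n/r$ and contains nearly all edges meeting an optimal cover \cite[Section 8]{KKMS}. They also pointed out that new tools would be needed, since hypergraphs have no analogue of alternating paths.

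Our first theorem confirms their prediction. Let $D_m$ be the union of all optimal covers of $G_m$.

\begin{thm}\label{thm:structure}
For every $r\ge3$ and $\varepsilon>0$ there is $K$ such that whp the following hold.
\begin{enumerate}[(i)]
\item $|D_m|\le(1/r+\varepsilon)n$ for all $m\ge Kn$.
\item $G_{2n\log n}$ has a perfect matching and a unique optimal cover $C$. This is also the unique optimal cover of $G_N$.
\item All but at most $Kn$ of the $r$-sets meeting $C$ are edges of $G_N$.
\end{enumerate}
\end{thm}

Part (i) answers the hypergraph version of \cite[Question 8.2]{KKMS}, which asks for such a bound at all times $m\ge cn\log n$.

Our main result locates the first time $m^*$ at which $G_m$ has a perfect matching. Without the K\H{o}nig constraint this is Shamir's problem. Johansson, Kahn and Vu \cite{JKV} showed that its answer has order $n\log n$ (see also \cite{FKNP}), and Kahn \cite{K1,K2} showed that it is asymptotic to $\frac1r n\log n$. The constraint changes the constant.

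\begin{thm}\label{thm:threshold}
Let $r\ge3$ and
\[
c_r=\frac{2r-1}{2r^2}\Big(\frac r{r-1}\Big)^{r-1}.
\]
Then whp $m^*=(c_r+o(1))n\log n$. Moreover, for fixed $0<x<1$ and $m=xc_rn\log n$, whp a maximum matching of $G_m$ misses $n^{1-x+o(1)}$ vertices.
\end{thm}

For example, $c_3=\frac58$, against $\frac13$ in the unconstrained process. The delay factor $rc_r$ tends to $e$ as $r$ grows. Substituting $r=2$ in the formula gives the value $\frac34$ suggested in \cite{KKMS}.

The results on Shamir's problem cited above do not apply to $G_m$. Whether an edge is accepted depends on the exact matching number of the current hypergraph, and the optimal covers are chosen by the same random edges from which a matching must be built. We therefore prove a matching lemma that holds simultaneously for exponentially many vertex sets. The paper is self-contained apart from standard concentration inequalities.

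Section~\ref{sec:overview} outlines the argument and states the matching lemma, and Section~\ref{sec:prelim} collects some tools. The lemma is proved in Section~\ref{sec:rearrange}. We prove the upper bounds of Theorem~\ref{thm:threshold} in Section~\ref{sec:upper}, Theorem~\ref{thm:structure} in Section~\ref{sec:final}, and the lower bounds of Theorem~\ref{thm:threshold} in Section~\ref{sec:lower}. Section~\ref{sec:open} lists some open problems.

\section{Overview of Proof}\label{sec:overview}

Throughout, $r\ge3$ is fixed, $n$ is large and logarithms are natural. We omit roundings that do not matter. Put
\[
\ell=n/r,\qquad p=(1-1/r)^{r-1},\qquad d_m=n-r\nu(G_m).
\]
Then $c_r=(r-\frac12)/(r^2p)$. Since $rp\ge\frac43$, we have $c_r<\frac34$. We call $d_m$ the \emph{deficiency}. A \emph{phase} is a maximal interval of times on which it is constant.

We first explain the constant. Early in the process, all optimal covers come close to one $\ell$-set $T$. Fix a maximum matching, missing $d$ vertices. At each step, with probability about $rpd/n$, one of these vertices is offered an edge with exactly one other vertex in $T$. This edge does not increase $\nu$. It should, however, allow us to cover that vertex and to miss instead an almost arbitrary vertex outside $T$.

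After $r-1$ such events there are two equally likely ways to make progress. An edge avoiding $T$ through one of the remaining missed vertices increases $\nu$ at once. One more edge of the first kind creates a state in which almost every edge avoiding $T$ increases $\nu$. So the phase should last about $(r-\frac12)n/(rpd)$ steps, and summing over $d=r,2r,\dots$ gives $c_rn\log n$. This is a version modulo $r$ of the parity effect discovered in \cite{KKMS}.

The main difficulty is to justify these rearrangements. Fix a partition $V=T\cup I$ with $|T|=\ell$. Call $X\subseteq V$ \emph{balanced} if $|X\cap T|=|X|/r$. Let every vertex make $k$ independent \emph{choices}, each a uniformly random balanced $r$-set containing it. Let $H=H(T,k)$ be the hypergraph of all chosen sets. This is a two-class version of the $k$-out model, in which Devlin and Kahn \cite{DK} found perfect fractional matchings.

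\begin{lem}\label{lem:key}
There are $k$ and $\gamma>0$, depending only on $r$, such that whp $H$ has the following property. For every $X_0\subseteq V$ with $|X_0|\le\gamma n$ and every family $M$ of disjoint $r$-sets, there is $Z\supseteq X_0$ with $|Z|\le2r|X_0|$ such that
\begin{enumerate}[(i)]
\item each member of $M$ is contained in $Z$ or disjoint from $Z$;
\item $H-(Z\cup W)$ has a perfect matching whenever $|W|\le r^2$ and $Z\cup W$ is balanced.
\end{enumerate}
\end{lem}

The point is that $X_0$ and $M$ may depend on $H$ in any way. We take $M$ to be a maximum matching of $G_m$, keep its edges inside $Z$, and replace all the others. The property survives an increase in $k$, so we may assume that $k\ge20r$.

For the lower bound we follow the vertices all of whose edges contain two cover vertices. No maximum matching can use them. Unlike in graphs, these vertices are typically not isolated, and a change in the cover could make their old edges useful. We show that almost all of $T$ stays in every optimal cover. This lets us run the process without looking at the cover vertices of those edges.

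\section{Preliminaries and Probabilistic Tools}\label{sec:prelim}

\subsection{Basic properties of the process}
In a K\H{o}nig hypergraph, every edge of a maximum matching contains exactly one vertex of each optimal cover. Adding an edge raises each of $\nu$ and $\tau$ by at most one, which gives the following rule.

\begin{lem}\label{lem:rule}
The edge $e_{m+1}$ is accepted if and only if it meets an optimal cover of $G_m$ or is disjoint from a maximum matching of $G_m$. The matching number increases exactly in the second case.
\end{lem}

Within a phase, an optimal cover at a later time is also an optimal cover at each earlier time. We write $C_m$ for an optimal cover of $G_m$ selected by a fixed rule.

Since $r\ge3$, a sequence of $n\log^2n$ independent uniform $r$-sets whp has no repetition. All our probability estimates concern this initial period, so \emph{we treat the offers as independent and uniform}.

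\subsection{Concentration}
We use the Chernoff bounds $\PP(X\le\mu/2)\le e^{-\mu/8}$ and $\PP(X\ge2\mu)\le e^{-\mu/3}$ for a binomial variable $X$ with mean $\mu$. We also use Azuma's inequality: a martingale with $t$ increments, each of absolute value at most $1$, increases by at least $\lambda$ with probability at most $e^{-\lambda^2/2t}$. See \cite{JLR}.

Suppose that $L_1,L_2,\dots$ is an adapted sequence with conditional means at most $\mu_j$ and conditional second moments at most $s_j$, where $\mu_j$ and $s_j$ are constants. Chebyshev's inequality gives
\begin{equation}\label{eq:cheb}
\PP\Big(\sum L_j\ge\sum\mu_j+\lambda\Big)\le\lambda^{-2}\sum s_j.
\end{equation}

\begin{lem}\label{lem:mart}
Let $X_1,\dots,X_t$ be adapted indicator variables with conditional means $q_1,\dots,q_t$. Each of the events
\[
\Big\{\sum X_i=0\text{ and }\sum q_i\ge\lambda\Big\},\qquad\Big\{\sum X_i\ge2\sum q_i+\lambda\Big\}
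\]
has probability at most $e^{-\lambda}$.
\end{lem}

\begin{proof}
Both $\prod_{i\le j}(1-X_i)e^{q_i}$ and $\prod_{i\le j}e^{X_i-2q_i}$ are supermartingales. Apply Markov's inequality.
\end{proof}

\subsection{Sparsity of the offered edges}
Consider the first $n\log n$ offers, and let $Q\subseteq V$. An offer is \emph{private for $Q$} if it contains exactly one vertex of $Q$ and shares no vertex outside $Q$ with another offer meeting $Q$.

\begin{lem}\label{lem:sparse}
Whp each vertex lies in at most $\Delta=10r\log n$ of these offers, and for every $Q$ with $|Q|\le n/\log^5n$, all but at most $2r|Q|$ of the offers meeting $Q$ are private for $Q$.
\end{lem}

\begin{proof}
The first statement follows from the Chernoff bound. Fix $Q$ of size $q$, and reveal in order the first $\Delta q$ offers meeting $Q$. Call such an offer \emph{tangled} if it has two vertices in $Q$, or shares a vertex outside $Q$ with an earlier one. This has conditional probability $O(\Delta q/n)$. So the probability that some $Q$ has at least $2q$ tangled offers among these is at most
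\[
\sum_{1\le q\le n/\log^5n}\binom nq\binom{\Delta q}{2q}O\Big(\frac{\Delta q}n\Big)^{2q}\le\sum_{1\le q\le n/\log^5n}O\Big(\frac{\Delta^4q}n\Big)^q=o(1).
\]
An offer that is neither tangled nor private is the first of these offers through some vertex outside $Q$ of a tangled offer. There are at most $2(r-1)q$ such vertices.
\end{proof}

\section{Rearranging a large matching}\label{sec:rearrange}

In this section we prove Lemma~\ref{lem:key}. We take $k=\kappa+k_1+k_2$ and divide the choices of each vertex into three groups of these sizes. The first group gives a reservoir: a set containing most vertices, which keeps many perfect matchings as vertices are withdrawn from it. The third group is used to match the remaining vertices into the reservoir. The second group rescues the vertices for which this fails repeatedly.

Put $V_1=T$ and split $I$ into sets $V_2,\dots,V_r$ of size $\ell$. A \emph{transversal} is an $r$-set with one vertex in each $V_i$. Transversals are balanced. Every vertex lies in the same number $\Lambda=\binom{n-\ell}{r-1}$ of balanced $r$-sets, and $\ell^{r-1}\le\Lambda\le n^{r-1}$.

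\subsection{The reservoir}
In this subsection, ``choice'' refers to the first group. For $U\subseteq V$, let $\Phi(U)$ be the number of ways to select one choice at each vertex of $V_1\setminus U$ so that the selected sets are transversals partitioning $V\setminus U$. The idea of comparing such counts before and after the removal of an $r$-set comes from \cite{JKV,K1}. We need a comparison that holds for all $U$ at once.

\begin{lem}\label{lem:reservoir}
There are $K_0,\beta>0$, depending only on $r$, such that for every sufficiently large constant $\kappa$, whp the following hold.
\begin{enumerate}[(i)]
\item Every $X\subseteq V$ with $|X|\le n/\log^2\kappa$ lies in a set $U$ with $|U|\le2rn/\log^2\kappa$ and $\Phi(U)\ge(2\kappa/K_0)^\ell$.
\item For every $U$ with $\Phi(U)\ge(\kappa/K_0)^\ell$, at least $\beta\ell^r$ transversals $e$ are disjoint from $U$ and satisfy $\Phi(U\cup e)\ge\Phi(U)/\kappa^2$.
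\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\theta=\kappa^{-1/(2r)}$. We build a matching by processing the first $(1-\theta)\ell$ vertices of $V_1$ in order, revealing their choices as we go. A choice of the $i$th vertex is \emph{available} if it is a transversal disjoint from the matching so far. This has conditional probability at least
\[
p_i=((\ell-i+1)/n)^{r-1}\ge(\theta/r)^{r-1}.
\]
If at least $\kappa p_i/2$ choices are available, add a uniformly random one of them. Otherwise skip the vertex. The probability of at least $\theta\ell$ skips is at most $2^\ell\exp(-\theta\ell\kappa(\theta/r)^{r-1}/8)=o(1)$, because $\kappa\theta^r=\sqrt\kappa$ is large.

So whp the choices are such that the procedure makes fewer than $\theta\ell$ skips with probability at least $\frac12$. Given the choices, each such outcome has probability at most
\[
\kappa^{-(1-2\theta)\ell}\prod_{i=1}^\ell\frac2{p_i}\le(K_1/\kappa)^\ell,\qquad K_1=4(er)^{r-1},
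\]
where we used $\kappa^{2\theta}\le2$. Hence at least $\frac12(\kappa/K_1)^\ell$ sets of choices form matchings of transversals that miss at most $2\theta n$ vertices.

Delete from each of these matchings the edges meeting $X$. Each result arises at most $2^\ell\kappa^{|X|}\le4^\ell$ times. It misses a set $U\supseteq X$ with $|U|\le2\theta n+r|X|\le2rn/\log^2\kappa$. There are at most $2^n$ possible sets $U$, so (i) holds with $K_0=2^{r+4}K_1$.

(ii) Let $b=1/(2eK_0)$. Given $U$, list $V_1\setminus U$ in a fixed order as $u_1,\dots,u_s$. Let $f=(f_1,\dots,f_s)$ be a selection counted by $\Phi(U)$, and put $U_i=U\cup f_1\cup\dots\cup f_i$. Call an $r$-set $e\ni u_i$ \emph{good for $f$} if it is a transversal disjoint from $U_{i-1}$ and
\[
\Phi(U_{i-1}\cup e)\ge\Phi(U_i).
\]
Let $\lambda_i\Lambda$ be the number of good sets containing $u_i$, and let $g_i$ be the number of choices of $u_i$ that are good. We claim that whp, for all $U$ and $f$,
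\begin{equation}\label{eq:sample}
\sum_ig_i\le\ell+\kappa\sum_i\lambda_i+b\kappa\ell/4.
\end{equation}

Fix $U$ and the indices of the selected choices, which can be done in at most $2^n\kappa^\ell$ ways. Reveal these choices. If they form a valid selection, reveal the other choices of $u_s,u_{s-1},\dots,u_1$, in this order. Which sets through $u_i$ are good depends only on $f$ and on the choices of $u_{i+1},\dots,u_s$. Thus each of the other $\kappa-1$ choices of $u_i$ is good with conditional probability $\lambda_i$. By Azuma's inequality, \eqref{eq:sample} fails with probability at most $e^{-b^2\kappa\ell/32}$. For large $\kappa$, the claim follows by a union bound.

Assume \eqref{eq:sample}, and let $\Phi(U)\ge(\kappa/K_0)^\ell$. Given $f_1,\dots,f_{i-1}$, consider the choices $e$ of $u_i$ that are transversals disjoint from $U_{i-1}$. Rank them by decreasing $\Phi(U_{i-1}\cup e)$, breaking ties by index. The rank of $f_i$ is at most $g_i$, and the sequence of ranks determines $f$. So the number of $f$ with $\sum g_i\le b\kappa\ell$ is at most
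\[
\binom{b\kappa\ell}s\le(eb\kappa)^\ell\le\Phi(U)/2.
\]
For every other $f$, \eqref{eq:sample} gives $\sum\lambda_i\ge b\ell/2$. A uniformly random $f$ therefore has at least $b\ell^r/4$ good sets in expectation.

On the other hand, let $e\ni u_i$ be a fixed transversal disjoint from $U$. An initial segment $(f_1,\dots,f_i)$ occurs with probability $\Phi(U_i)/\Phi(U)$, and there are at most $\kappa$ possibilities for $f_i$. Summing over the segments $(f_1,\dots,f_{i-1})$ that avoid $e$, we get
\[
\PP_f(e\text{ is good for }f)\le\frac\kappa{\Phi(U)}\sum_{f_1,\dots,f_{i-1}}\Phi(U_{i-1}\cup e)=\frac{\kappa\,\Phi(U\cup e)}{\Phi(U)}.
\]
The transversals with $\Phi(U\cup e)<\Phi(U)/\kappa^2$ thus contribute at most $\ell^r/\kappa$ to the expectation. This proves (ii) with $\beta=b/8$.
\end{proof}

\subsection{Options}
Let $a=64r^2$. For each vertex $v$ we will designate $a$ choices from its second group. If $\{v\}\cup S$ is one of them, we call the $(r-1)$-set $S$ an \emph{option} of $v$.

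For $Y\subseteq V$, list the vertices of $Y$ and the vertices of all their options, with multiplicity. Let $\Gamma(Y)$ be the set of entries, and let $\ex(Y)$ be the length of the list minus $|\Gamma(Y)|$. Counting repeated entries gives three facts.
\begin{enumerate}
\item[(E1)] At most $|Z|+\ex(Y)$ options of vertices of $Y$ meet any given set $Z$.
\item[(E2)] If $v\notin Y$ has $j$ options meeting $\Gamma(Y)$, then $\ex(Y\cup\{v\})\ge\ex(Y)+j$.
\item[(E3)] If $Y\ne\emptyset$, some $v\in Y$ has at most $2\ex(Y)/|Y|$ options meeting $\Gamma(Y\setminus\{v\})$.
\end{enumerate}

\begin{lem}\label{lem:options}
For every $0<\alpha<\frac12$ there are $k_1$ and $\delta>0$ such that whp the options can be designated, using only the second group, so that
\begin{enumerate}[(i)]
\item all options lie in a set $A$ with $|A|\le\alpha n$;
\item $\ex(Y)\le a|Y|/32$ whenever $|Y|\le\delta n$.
\end{enumerate}
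\end{lem}

\begin{proof}
Fix a balanced set $A_0$ of size $\alpha n/2$. For each choice of each vertex, reveal only whether its other $r-1$ vertices lie in $A_0$. This has probability $(\alpha/2)^{r-1}+o(1)$. Designate the first $a$ such choices of a vertex if it has that many, and otherwise its first $a$ choices. For large $k_1$, whp at most $\alpha n/(2ra)$ vertices are of the second kind. Adding their options to $A_0$ gives (i).

Given the revealed information, the options are independent, and each meets a given set $R$ with probability $O(|R|/n)$. Here and in the rest of the proof, constants may depend on $\alpha$. Fix $Y$ of size $y$ and reveal its options one by one. If $\ex(Y)>ay/32$, then at least $2y$ of them meet $Y$ or an earlier option. So (ii) fails with probability at most
\[
\sum_{1\le y\le\delta n}\binom ny2^{ay}\,O(y/n)^{2y}\le\sum_{1\le y\le\delta n}O(y/n)^y,
\]
which is $o(1)$ for small $\delta$.
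\end{proof}

Call $Y$ \emph{closed} if every $v\notin Y$ has at most $a/8$ options meeting $\Gamma(Y)$. Every set $R$ has a smallest closed superset, its \emph{closure}, obtained by adding violating vertices one at a time. If $|R|\le\delta n/2$, then the closure has size at most $2|R|$. Indeed, the empty set is closed, and otherwise $|R|$ additions would give $\ex>a|R|/8$ by (E2), contrary to Lemma~\ref{lem:options}(ii). Serving vertices just before they run out of options is a familiar device in online routing; see \cite{AC}.

\subsection{Completing the matching}
We now fix the constants. Let $\sigma=(\beta/(2r^r))^{r-1}/(r^2)!$, which depends only on $r$. Take $\kappa$ so large that Lemma~\ref{lem:reservoir} applies and
\[
t:=\frac n{4r^2\log\kappa}\quad\text{satisfies}\quad\frac{2rn}{\log^2\kappa}\le\frac{\sigma t}4.
\]
Apply Lemma~\ref{lem:options} with $\alpha=1/(2\log^2\kappa)$. Take $k_2$ with $2r/k_2\le\min\{\delta,\beta/(2r),\sigma/(8r)\}$. Finally, take $0<\gamma'\le\alpha$ so small that at most $e^{\sigma t/16}$ subsets of $V$ have size at most $\gamma'n$.

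Call $X$ \emph{admissible} if it is balanced, $|X|\le\gamma'n$, and every vertex outside $X$ has at most $a/2$ options meeting $X$.

\begin{lem}\label{lem:admissible}
Whp $H-X$ has a perfect matching for every admissible $X$.
\end{lem}

\begin{proof}
Fix the first two groups of choices so that Lemmas~\ref{lem:reservoir} and~\ref{lem:options} hold, and fix an admissible $X$. It suffices to find a perfect matching of $H-X$ with probability at least $1-e^{-\sigma t/8}$.

\emph{The procedure.} Let $U^0\supseteq X\cup A$ be given by Lemma~\ref{lem:reservoir}(i). We maintain a set $U\supseteq U^0$ with $\Phi(U)>0$, and a matching of $H$ inside $U\setminus X$ whose edges are labelled \emph{permanent} or \emph{temporary}. Initially $U=U^0$ and the matching is empty. The unmatched vertices of $U\setminus X$ are \emph{holes}. They form a balanced set. If no hole remains we are done, because $V\setminus U$ has a perfect matching.

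A vertex is \emph{spent} if all choices in its third group have been revealed. Let $Y$ be the closure of the set of spent vertices. We maintain the following invariant:
\begin{center}
the permanent edges lie in $\Gamma(Y)$ and cover $(Y\cap U)\setminus X$.
\end{center}
In particular, no hole is spent.

While holes remain, we perform a \emph{trial}, stopping after at most $t$ trials. Take a balanced $r$-set of holes $\{x_1,\dots,x_r\}$, and reveal a new choice $\{x_i\}\cup S_i$ from the third group of each. The trial \emph{succeeds} if the sets $S_i$ are disjoint, their union $S$ avoids $U\cup Y$, and $\Phi(U\cup S)\ge\kappa^{-2r}\Phi(U)$. In that case we add $S$ to $U$, and add the $r$ revealed choices to the matching as temporary edges. At most $rt/k_2$ vertices are ever spent, so at all times
\begin{equation}\label{eq:Y}
|Y|\le2rt/k_2\le\min\{\delta n,\ \beta\ell/2,\ \sigma t/(8r)\}.
\end{equation}

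After a trial, $Y$ may grow to a larger closed set $Y'$, and we restore the invariant as follows. Using (E3) to pick the last vertex first, order $Y'\setminus Y$ as $y_1,y_2,\dots$ so that at most $a/16$ options of $y_j$ meet $\Gamma(\{y_1,\dots,y_{j-1}\})$. Process the vertices in this order. Suppose that $y_j\in U\setminus X$ is not yet on a permanent edge. Since $a/2+a/8+a/16<a$, it has an option $S'$ avoiding
\[
X\cup\Gamma(Y)\cup\Gamma(\{y_1,\dots,y_{j-1}\}).
\]
The edge $\{y_j\}\cup S'$ lies in $U\setminus X$, as $A\subseteq U$, and it is disjoint from all permanent edges. Make it permanent and delete the temporary edges that it meets. The total number of permanent edges is at most the final size of $Y$.

\emph{Each trial succeeds with probability at least $\sigma$.} We have
\[
\kappa^{-2rt}\Phi(U^0)=e^{-\ell/2}\Phi(U^0)\ge(\kappa/K_0)^\ell.
\]
So at each trial we may apply Lemma~\ref{lem:reservoir}(ii) $r-1$ times in succession, starting from the current $U$. By \eqref{eq:Y}, at least $\beta\ell^r/2$ of the transversals supplied at each stage avoid $Y$. This gives at least $(\beta\ell^r/2)^{r-1}/(r^2)!$ balanced sets $S$ of size $r(r-1)$ that avoid $U\cup Y$ and satisfy $\Phi(U\cup S)\ge\kappa^{-2r}\Phi(U)$. Each of them splits into $S_1,\dots,S_r$ with every $\{x_i\}\cup S_i$ a balanced $r$-set. Each such outcome has conditional probability $\Lambda^{-r}\ge n^{-r(r-1)}$, which gives the bound $\sigma$.

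\emph{Fewer than $\sigma t/2$ trials succeed.} After $s$ successes we have $|U|=|U^0|+r(r-1)s$. The matching has at least $rs-r|Y|$ edges, because each permanent edge deletes at most $r$ temporary ones. The matching lies in $U$, so $r^2s-r^2|Y|\le|U^0|+r(r-1)s$. By \eqref{eq:Y},
\[
s\le|U^0|/r+r|Y|<\sigma t/2.
\]

By the Chernoff bound, the procedure lasts for $t$ trials with probability at most $e^{-\sigma t/8}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $\gamma=\min\{\delta,\gamma'/(4r)\}$ and $x=|X_0|$. Start with $Z$ equal to $X_0$ together with the members of $M$ that meet it. While some $v\notin Z$ has more than $a/4$ options meeting $Z$, add to $Z$ both $v$ and the member of $M$ containing it, if there is one.

If $x=0$, nothing is added. Otherwise there are fewer than $x$ rounds. Indeed, after $x$ rounds we would have $|Z|\le2rx$, and the $x$ selected vertices would have more than $ax/4>2rx+ax/32$ options meeting $Z$, contrary to (E1). So the final set $Z$ has size at most $2rx$ and satisfies (i).

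If $|W|\le r^2$, then by (E1) each vertex has at most $r^2+a/32\le a/4$ options meeting $W$. Hence $Z\cup W$ is admissible whenever it is balanced, and (ii) follows from Lemma~\ref{lem:admissible}.
\end{proof}

\section{Forming a perfect matching}\label{sec:upper}

\subsection{The covers stabilise}
Let $\cC_m$ be the family of all covers of $G_m$ of size at most $\ell$. It decreases with $m$, and it contains the optimal covers of every K\H{o}nig hypergraph $G'\supseteq G_m$ on $V$. Let $\diam\cC_m$ be the maximum of $|C\triangle C'|$ over $C,C'\in\cC_m$. The first part of the next lemma follows the weighting argument of \cite[Section 5]{KKMS}.

\begin{lem}\label{lem:stable}
Condition on $G_m$, let $w\ge1$, and put $\lambda=\log|\cC_m|+\log n$. With probability at least $1-1/n$,
\begin{equation}\label{eq:weight}
\sum_{m\le i<m+wn}|C_i\setminus C|=O(\lambda n)\quad\text{for all }C\in\cC_{m+wn},
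\end{equation}
and $\diam\cC_{m+wn}\le d_m+O(\lambda/w)$.
\end{lem}

\begin{proof}
Fix $C\in\cC_m$. With conditional probability $\Omega(|C_i\setminus C|/n)$, the edge $e_{i+1}$ meets $C_i$ and avoids $C$. It is then accepted, and $C$ is no longer a cover. Lemma~\ref{lem:mart} and a union bound give \eqref{eq:weight}.

For $C,C'\in\cC_{m+wn}$ there is therefore an $i\ge m$ with $|C_i\setminus C|+|C_i\setminus C'|=O(\lambda/w)$. Since $|C|-|C_i|\le d_m/r$, we have $|C\triangle C_i|\le2|C_i\setminus C|+d_m/r$, and similarly for $C'$.
\end{proof}

Let $T$ be an $\ell$-set, $I=V\setminus T$ and $0<\eta\le\frac12$. Say that $G$ is \emph{$(T,\eta)$-settled} if for every K\H{o}nig hypergraph $G'\supseteq G$ on $V$ and every maximum matching $M$ of $G'$, there is a set $Z$ with $|Z|\le\eta n$ such that
\begin{enumerate}
\item[(S1)] $V\setminus Z$ is a union of balanced edges of $M$;
\item[(S2)] for every balanced $W\subseteq V\setminus Z$ with $|W|\le r^2$, there is a matching of $G'$ with vertex set $V(M)\setminus W$.
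\end{enumerate}
Once the process is settled, it remains so. The two properties imply a third:
\begin{enumerate}
\item[(S3)] every optimal cover $C$ of $G'$ satisfies $C\setminus Z=T\setminus Z$.
\end{enumerate}
To see this, recall that each edge of $M$ has exactly one vertex in $C$. So by (S1) it suffices to exclude a vertex $u\in(C\cap I)\setminus Z$. Given such a vertex, take another vertex $u'\in C\setminus Z$. As $r\ge3$, some balanced $r$-set $W\subseteq V\setminus Z$ contains both. Then (S2) gives a matching of size $|C|-1$ that avoids two vertices of $C$, which is impossible.

\begin{lem}\label{lem:settle}
There is $\varepsilon_0>0$ with the following property. Let $\log^{-20}n\le\varepsilon\le\varepsilon_0$, and condition on $G_m$ with $d_m\le\varepsilon n$ and $\diam\cC_m\le\varepsilon n$. Let $T\in\cC_m$ have size $\ell$, and put $m'=m+n\log^2(1/\varepsilon)$. Then whp $G_{m'}$ is $(T,\sqrt\varepsilon)$-settled, and all but at most $\sqrt\varepsilon n$ vertices lie in at least $k$ balanced edges of $G_{m'}$.
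\end{lem}

\begin{proof}
Put $w=\log^2(1/\varepsilon)$. Give each balanced offer among $e_{m+1},\dots,e_{m'}$ to one of its vertices, chosen uniformly at random. Conditional on the recipients, these offers are independent, and each is uniform among the balanced $r$-sets containing its recipient. Take the first $k$ offers given to each vertex, adding independent dummy choices where there are too few. This produces a copy $H$ of $H(T,k)$, which whp satisfies Lemma~\ref{lem:key}.

Let $X_1$ be the set of vertices that receive fewer than $k$ offers or receive a rejected offer. Each vertex receives a binomial number of offers with mean $\Omega(w)$. So the expected number of vertices of the first kind is $e^{-\Omega(w)}n\le\varepsilon n$, and by Azuma's inequality there are whp at most $2\varepsilon n$. A balanced offer $e_{i+1}$ is rejected only if it meets $T\setminus C_i$. This has conditional probability at most $r\varepsilon$, because $T,C_i\in\cC_m$. Hence whp $|X_1|\le3r\varepsilon wn$, which proves the second assertion.

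Now let $G'\supseteq G_{m'}$ be K\H{o}nig, with a maximum matching $M$ and an optimal cover $C$. Each unbalanced edge of $M$ meets $C\triangle T$, so there are at most $\varepsilon n$ such edges. Let $X_0$ consist of their vertices, the vertices missed by $M$, and $X_1$. Then $|X_0|\le5r\varepsilon wn$. If $\varepsilon_0$ is small, Lemma~\ref{lem:key} gives $Z\supseteq X_0$ with $|Z|\le\sqrt\varepsilon n$ that satisfies (S1). In particular, $Z$ is balanced.

For $W$ as in (S2), take a perfect matching of $H-(Z\cup W)$. It uses only choices of vertices outside $X_1$, so it lies in $G'$. Adding the edges of $M$ inside $Z$ proves (S2).
\end{proof}

\begin{cor}\label{cor:linear}
For every $0<\eta\le\frac12$ there is $K$ such that whp $G_{Kn}$ is $(T,\eta)$-settled for some $T$.
\end{cor}

\begin{proof}
Let $\varepsilon=\min\{\eta^2,\varepsilon_0\}$. While $d_m>\varepsilon n/2$, each offer avoids a given maximum matching with probability bounded away from zero. So whp $d_m\le\varepsilon n/2$ after linearly many steps. Apply Lemma~\ref{lem:stable} with a large constant $w$, using $|\cC_m|\le2^n$, and then Lemma~\ref{lem:settle}.
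\end{proof}

\subsection{The length of a phase}
A vertex set is \emph{free} in a hypergraph if it is disjoint from some maximum matching. The hypergraph is \emph{$\xi$-open} if at least $\xi n^{r-1}$ sets of size $r-1$ are free. For $d\ge r$ put
\[
q_d=rp(d-r+1)/n.
\]
Let $\eta_0>0$ be a sufficiently small constant. Part (ii) of the next lemma is needed only for the lower bound.

\begin{lem}\label{lem:phase}
Condition on a $(T,\eta)$-settled $G_m$ with $\eta\le\eta_0$ and $d_m=d>0$. Let $L$ be the number of further steps until $\nu$ increases.
\begin{enumerate}[(i)]
\item $L$ has mean at most $(r-\frac12+O(\eta))/q_d+O(1)$ and second moment $O(q_d^{-2})$.
\item If $G_m$ is $\xi$-open, then $L$ has mean at most $(\frac12+O(\eta))/q_d+O(1/\xi)$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a maximum matching $M$ of $G_m$ and its set $Z$. Let $R\subseteq Z$ be the set of $d$ vertices missed by $M$. A \emph{hit} is an $r$-set with one vertex in $R$, one in $T\setminus Z$ and $r-2$ in $I\setminus Z$. By (S3), every hit offered during the rest of the phase is accepted. We collect pairwise disjoint hits as they are offered.

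Suppose we have hits $g_1,\dots,g_h$, where $h\le r$. Let $W$ be any $h$-subset of $I\setminus Z$ that avoids them. The set $W\cup\bigcup_i(g_i\setminus R)$ is balanced and has size $hr$. Apply (S2) to this set and add $g_1,\dots,g_h$. We obtain a maximum matching, which shows that
\begin{equation}\label{eq:free}
W\cup\Big(R\setminus\bigcup_ig_i\Big)\text{ is free.}
\end{equation}

If $h\le r-1$, the next offer is a new disjoint hit with probability at least
\[
(1-O(\eta))(d-h)\,\ell\binom{n-\ell}{r-2}\Big/\binom nr\ge(1-O(\eta))q_d.
\]
If $h=r-1$, there is also the disjoint event that the offer consists of a set $W$ as above and one vertex of $R\setminus\bigcup g_i$. Its probability is at least
\[
(1-O(\eta))(d-r+1)\binom{n-\ell}{r-1}\Big/\binom nr\ge(1-O(\eta))q_d,
\]
and by \eqref{eq:free} it ends the phase. If $h=r$, then \eqref{eq:free} shows that each offer ends the phase with probability $\Omega(1)$.

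So $L$ is dominated by a sum of $r+1$ geometric variables. Of these, $r-1$ have success probability $(1-O(\eta))q_d$, one has $(2-O(\eta))q_d$, and one has $\Omega(1)$. This proves (i).

For (ii), fix for each free $(r-1)$-set $W$ a maximum matching $M_W$ of $G_m$ avoiding it, together with its set $Z_W$. There are $\Omega(n^{(r-1)^2})$ sequences of $r-1$ disjoint hits for $(M_W,Z_W)$ that together cover $W$. Each sequence of $r$-sets arises from at most $r^{r-1}$ sets $W$. Hence a block of $r-1$ consecutive offers is such a sequence, for some $W$, with probability $\Omega(\xi)$. After an expected $O(1/\xi)$ steps, either the phase has ended or we have reached the stage $h=r-1$ for one of the matchings $M_W$. Only the last two geometric variables then remain.
\end{proof}

For $1\le z\le n$, summing over the multiples $d$ of $r$ gives
\begin{equation}\label{eq:sums}
\sum_{z\le d\le n}\frac1{q_d}=\frac n{r^2p}\log\frac nz+O(n),\qquad\sum_{r\le d\le n}\frac1{q_d^2}=O(n^2).
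\end{equation}
Suppose the process is $(T,\eta)$-settled with $\eta\le\eta_0$. By Lemma~\ref{lem:phase}(i) and \eqref{eq:cheb}, whp the deficiency falls below $z$ within
\begin{equation}\label{eq:time}
(1+O(\eta))\,c_rn\log(n/z)+O(n\log\log n)
\end{equation}
further steps. We first use this to make $\eta$ tend to zero.

\begin{cor}\label{cor:start}
There are $m_0\le m_1=o(n\log n)$ such that whp there is an $\ell$-set $T\in\cC_{m_0}$ with the following properties.
\begin{enumerate}[(i)]
\item $\diam\cC_{m_0}\le n/\log^{20}n$, and no vertex of $T$ is isolated in $G_{m_0}$.
\item $G_{m_1}$ is $(T,\log^{-10}n)$-settled.
\item All but at most $n/\log^{10}n$ vertices lie in at least $k$ balanced edges of $G_{m_1}$.
\end{enumerate}
\end{cor}

\begin{proof}
By Corollary~\ref{cor:linear} and \eqref{eq:time}, whp $d_m\le n/\log^{21}n$ after $O(n\log\log n)$ steps. Suppose that at this or a later time $\diam\cC_m\le\rho n$, where $\log^{-20}n\le\rho\le1$. Then $\log|\cC_m|\le\rho n\log(e/\rho)=O(\rho n\log\log n)$. So Lemma~\ref{lem:stable} with $w=\log^{2/3}n$ reduces the diameter to at most $\rho n/\sqrt{\log n}$.

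Start from $\rho=1$, and let $m_0$ be the time after forty such rounds. Extend $C_{m_0}$ to an $\ell$-set $T$ using vertices covered by a maximum matching. Now apply Lemma~\ref{lem:settle} with $\varepsilon=\log^{-20}n$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:threshold}]
Apply \eqref{eq:time} from time $m_1$, with $\eta=\log^{-10}n$. Taking $z=1$ gives $m^*\le(c_r+o(1))n\log n$. Taking $z=n^{1-y}$, for any fixed $0<y<x$, gives $d_m\le n^{1-y}$ at $m=xc_rn\log n$.
\end{proof}

\section{The structure of the final hypergraph}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
(i) This follows from Corollary~\ref{cor:linear}, since (S3) gives $D_m\subseteq T\cup Z$ at every later time.

(ii) Since $c_r<1$, whp $G_{n\log n}$ has a perfect matching and is $(T,o(1))$-settled. Fix the set $Z$ for one perfect matching. All later optimal covers are optimal for $G_{n\log n}$, so by (S3) they avoid $I\setminus Z$.

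An offer consists of a given vertex $u$ and $r-1$ other vertices of $I\setminus Z$ with probability $(rp-o(1))/n$. As $rp\ge\frac43$, whp every $u$ gets such an offer during the next $n\log n$ steps. Suppose that $u$ lies in some optimal cover of $G_{2n\log n}$. That cover was optimal when the offer arrived, so the offer was accepted. It forces $u$ into every optimal cover of $G_{2n\log n}$. Hence this hypergraph has a unique optimal cover $C$. An optimal cover of $G_N$ has size $\ell$ and covers $G_{2n\log n}$, so it equals $C$.

(iii) From time $n\log n$ on, $C$ is optimal and every offer meeting it is accepted. An earlier rejected offer $e_{i+1}$ that meets $C$ must meet $C\setminus C_i$. Apply Lemma~\ref{lem:mart} with $\lambda=n$ to each of the at most $2^n$ candidates for $C$. We find that whp the number of such offers is at most
\[
n+\frac{2r}n\sum_{i<n\log n}|C\setminus C_i|=n+\frac{2r}n\sum_{i<n\log n}\Big(|C_i\setminus C|+\frac{d_i}r\Big).
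\]
By \eqref{eq:weight} with $m=0$ and $w=\log n$, whp $\sum|C_i\setminus C|=O(n^2)$.

It remains to bound $\sum d_i$. By Corollary~\ref{cor:linear} with $\eta=\eta_0$, whp the process is settled after $O(n)$ steps, and these steps contribute $O(n^2)$. After that, a phase of deficiency $d$ and length $L$ contributes $dL$. Since $d/q_d=O(n)$, Lemma~\ref{lem:phase}(i) shows that $dL$ has conditional mean $O(n)$ and conditional second moment $O(n^2)$. There are at most $n$ phases, so \eqref{eq:cheb} gives $\sum d_i=O(n^2)$ whp.
\end{proof}

\section{The delay of the perfect matching}\label{sec:lower}

Fix $0<x<y<1$ and put $m_2=xc_rn\log n$. We show that whp
\begin{equation}\label{eq:goal}
d_{m_2}\ge n^{1-y}.
\end{equation}
This gives both lower bounds in Theorem~\ref{thm:threshold}. Let $m_0$, $m_1$ and $T$ be as in Corollary~\ref{cor:start}, and put $I=V\setminus T$ and $b=n/\log^{10}n$.

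\subsection{Vertices that stay in the cover}
Let $Q^0$ be the set of vertices of $T$ that lie in fewer than $k$ balanced edges of $G_{m_1}$, so that $|Q^0|\le b$. For every other vertex of $T$, fix $k$ such edges and call them its \emph{anchors}.

Let $m\ge m_1$, and let $B_m$ be the union of the edges of $G_m$ that avoid $T$. For $Q\subseteq T$, let $E_m(Q)$ consist of $B_m$ and the vertices of $I$ that lie in an offer $e_i$, $i\le m$, meeting $Q$. Let $Q_m$ be the smallest set $Q$ with $Q^0\subseteq Q\subseteq T$ such that every vertex of $T\setminus Q$ has at most $k/2$ anchors meeting $E_m(Q)$. It is obtained by adding violating vertices one at a time, and it increases with $m$. Put $S_m=T\setminus Q_m$.

\begin{lem}\label{lem:core}
Whp the following hold for all $m_1\le m\le n\log n$: we have $|Q_m|\le2b$ and $|E_m(Q_m)|\le n/\log^8n$, and every optimal cover of $G_m$ contains $S_m$.
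\end{lem}

\begin{proof}
Assume the conclusions of Lemma~\ref{lem:sparse}. Let $C$ be an optimal cover of $G_m$. Both $C$ and $T$ belong to $\cC_{m_0}$, so $|C\triangle T|\le n/\log^{20}n$. Every edge avoiding $T$ meets $C\setminus T$, and hence $|B_m|\le r\Delta|C\setminus T|\le b$.

Suppose that $b$ vertices are added to $Q^0$ in forming $Q_m$, and let $Q$ be the set at that point. Then $|Q|\le2b$. Each added vertex has more than $k/2$ anchors that meet $B_m$ or are not private for $Q$. At most $|B_m|$ private anchors meet $B_m$. So $kb/2\le b+4rb$, contrary to $k\ge20r$. Thus $|Q_m|\le2b$ and $|E_m(Q_m)|\le b+2r\Delta b\le n/\log^8n$.

Put $Y=S_m\setminus C$ and $Y'=(C\cap I)\setminus E_m(Q_m)$. An edge of $G_m$ that avoids $S_m$ lies in $Q_m\cup E_m(Q_m)$, so it avoids $Y'$. Hence $(C\setminus Y')\cup Y$ is a cover, and optimality gives $|Y'|\le|Y|$.

On the other hand, each vertex of $Y$ has at least $k/2$ anchors avoiding $E_m(Q_m)$, and each of these must meet $Y'$. Since $Y\subseteq T\setminus C$ is small, all but at most $2r|Y|$ of them are private for $Y$. So $|Y'|\ge(k/2-2r)|Y|$, and therefore $Y=\emptyset$.
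\end{proof}

\subsection{Open times}
Put $\xi=1/\log\log n$, and call $m\ge m_1$ \emph{open} if $G_m$ is $\xi$-open.

\begin{lem}\label{lem:open}
Whp the number of open times $m$ with $d_m\ge n^{1-y}$ is at most
\[
\Big(\frac y{2r^2p}+o(1)\Big)n\log n.
\]
\end{lem}

\begin{proof}
In each phase, apply Lemma~\ref{lem:phase} at the first open time, if there is one. The number of open times in a phase of deficiency $d$ then has conditional mean at most $(\frac12+o(1))/q_d+O(1/\xi)$ and conditional second moment $O(q_d^{-2})$. Now use \eqref{eq:cheb}, and \eqref{eq:sums} with $z=n^{1-y}$.
\end{proof}

\subsection{Decay of the number of stranded vertices}
Call a vertex \emph{stranded} at time $m\ge m_1$ if it lies in none of $e_1,\dots,e_{m_1}$, and every edge of $G_m$ containing it has at least two vertices in $S_m$. The set $J_m$ of stranded vertices decreases with $m$, and it lies in $I$ by Corollary~\ref{cor:start}(i). Since $m_1=o(n\log n)$, Azuma's inequality gives $|J_{m_1}|=n^{1-o(1)}$ whp.

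When Lemma~\ref{lem:core} holds, no edge of a maximum matching has two vertices in $S_m$. Therefore
\begin{equation}\label{eq:dJ}
d_m\ge|J_m|.
\end{equation}
Let $m'$ be the first time $m\ge m_1$ at which $m=m_2$ or $|J_m|<n^{1-y}$. Let $F$ be the number of open times before $m'$.

\begin{lem}\label{lem:decay}
Whp $\displaystyle\log\frac n{|J_{m'}|}\le\frac{rp}n(m_2+F)+o(\log n)$.
\end{lem}

\begin{proof}
Condition on the first $m_1$ steps. We define an auxiliary process that can be run while parts of the offers remain hidden.

\emph{The auxiliary rule.} Let $G_m^-$ consist of the edges of $G_m$ with at most one vertex in $S_m$. From time $m_1$ on, the auxiliary process accepts an offer if it meets $S_m$, or meets an optimal cover of $G_m-S_m$, or is free in $G_m^-$. The sets $Q_m$, $S_m$, $J_m$ and the time $m'$ are defined from this process as before. A time is called open if $G_m^-$ is $\xi$-open.

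Suppose that $G_m$ is K\H{o}nig and that all its optimal covers contain $S_m$. These covers are then exactly the unions of $S_m$ with the optimal covers of $G_m-S_m$. Moreover, $G_m$ and $G_m^-$ have the same maximum matchings. By Lemmas~\ref{lem:rule} and~\ref{lem:core} and induction on $m$, whp the two processes, and their open times, agree up to time $m_2$. So it suffices to analyse the auxiliary process.

Write $Q$, $S$ and $J$ for the current sets. We stop at time $m'$. We also stop as soon as $|Q|>2b$, or $|E_m(Q)|>n/\log^8n$, or some vertex of $I$ lies in more than $\Delta$ offers. By Lemmas~\ref{lem:sparse} and~\ref{lem:core}, whp none of these three events occurs.

\emph{Partial exposure.} We use two kinds of operation.
\begin{itemize}
\item When an offer $e$ arrives, we reveal $e\setminus S$. If $|e\cap S|\le1$, we reveal all of $e$. Otherwise $e\cap S$ stays hidden.
\item We then update $Q$ by \emph{moves}, each transferring one violating vertex $u$ from $S$ to $Q$. At a move we reveal which hidden sets contain $u$, and we reveal in full any offer left with only one vertex in $S$.
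\end{itemize}
The revealed information determines $G_m^-$, $E_m(Q)$ and $J$. It therefore determines every acceptance, every move and the stopping conditions. By induction, conditional on this information, the hidden sets are independent and uniform among the subsets of $S$ of their respective sizes.

\emph{Losses at moves.} A move removes $v$ from $J$ only if $u$ lies in the hidden part of one of the at most $\Delta$ offers through $v$. This has conditional probability at most $r\Delta/|S|=O(\log n/n)$. There are $O(b)$ moves. So the fractions of $J$ lost at the moves have expected sum $O(b\log n/n)=o(1)$. Whp this sum is at most $\frac12$, and then the moves together reduce $|J|$ by a factor of at most $2$.

\emph{Losses at offers.} An offer $\{v\}\cup W$ removes $v$ from $J$ only if it is accepted and $|W\cap S|\le1$. We have $|S|=(1/r-o(1))n$. So a proportion $p+o(1)$ of the sets $W$ have exactly one vertex in $S$, and a proportion $p+o(1)$ have none.

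Suppose that $W$ avoids $S$. The vertex $v$ is isolated in $G_m-S$, and all edges of $G_m-S$ lie in $Q\cup E_m(Q)$. So the offer is accepted only if $W$ meets this set of size $o(n)$, or $W$ is free in $G_m^-$. Unless $m$ is open, these possibilities account for a proportion $o(1)$ of all $W$. Hence the fraction $X_m$ of $J$ lost at the offer $e_{m+1}$ has conditional mean at most
\[
\frac rn\big(p+p\cdot\mathbf 1[m\text{ is open}]+o(1)\big).
\]
Before we stop, $0\le X_m\le rn^{y-1}$. The conditional variances therefore sum to $O(n^{y-1}\log n)=o(1)$. By Chebyshev's inequality, whp
\[
\sum_{m_1\le m<m'}X_m\le\frac{rp}n(m_2+F)+o(\log n).
\]
Finally, $|J_{m'}|\ge\frac12|J_{m_1}|\prod(1-X_m)$ and $-\log(1-X_m)\le(1+o(1))X_m$. The lemma follows.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:threshold}]
By \eqref{eq:dJ}, whp $d_m\ge n^{1-y}$ for all $m_1\le m<m'$. So Lemma~\ref{lem:open} bounds $F$. Since $rpc_r=1-\frac1{2r}$, Lemma~\ref{lem:decay} gives
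\[
\log\frac n{|J_{m'}|}\le\Big(\Big(1-\frac1{2r}\Big)x+\frac y{2r}+o(1)\Big)\log n<y\log n.
\]
Thus $|J_{m'}|>n^{1-y}$, which forces $m'=m_2$. Now \eqref{eq:dJ} gives \eqref{eq:goal}.
\end{proof}

\section{Concluding Remarks and Open Problems}\label{sec:open}

We have determined the first-order behaviour of $m^*$. Our analysis discards the first $o(n\log n)$ steps, so it does not identify the second-order term. The phase lengths in Lemma~\ref{lem:phase} have total variance $O(n^2)$, which suggests fluctuations of order $n$.

\begin{ques}
Does $(m^*-c_rn\log n)/n$ converge in distribution?
\end{ques}

The optimal cover is never unique at time $m^*$, since any vertex of the last edge can be added to a previous optimal cover. So the time from which it stays unique lies whp between $(c_r-o(1))n\log n$ and $2n\log n$.

\begin{ques}
Is the optimal cover whp unique after $(c_r+o(1))n\log n$ steps?
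\end{ques}

It would also be interesting to know whether the number of missing edges in Theorem~\ref{thm:structure}(iii), divided by $n$, converges to a positive constant. Finally, the process constrained to produce perfect graphs, also proposed in \cite{KKMS}, is not addressed by our methods.

\end{document}
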